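# Characteristic polynomials of Ferrers arrangements: generating functions for every period and sharp asymptotics for every shape

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lazar found generating functions for the characteristic polynomials of the homogenized ν-arrangements, and of their Dowling analogs, when the Ferrers shape is a $k$-staircase or a rectangle. We extend his formula to every periodic shape. We then determine these polynomials up to a factor $1+o(1)$ at each real $t\le0$, uniformly over all Ferrers shapes whose Durfee square grows. For periodic shapes we obtain a closed form, valid locally uniformly in the whole complex plane. This gives the asymptotics of Lazar's generalized Genocchi and median Genocchi numbers, and the limiting positions of the bounded chromatic zeros.

## 1. Introduction

For a word $w=w_1\cdots w_N$ in the letters $a,b$, let $G_w$ be the graph on $[N]$ with an edge $ij$ whenever $i<j$, $w_i=a$ and $w_j=b$. Call $w$ *proper* if $w_1=a$ and $w_N=b$. The graphs $G_w$ with $w$ proper are the Ferrers graphs.

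For proper $w$ and $m\ge1$, let $\chi^m_w(t)$ be the characteristic polynomial of the essential arrangement
$$z_i=\omega z_j\qquad(ij\in E(G_w),\ \omega^m=1)$$
in $\{z\in\mathbb C^N:z_N=0\}$. For $w=a^{\nu_1}b\cdots a^{\nu_n}b$ this is Lazar's arrangement $\mathcal H^m_\nu$ [L]: the coordinates of the $a$'s are his $x_i-y_i^{(\ell)}$, and those of the $b$'s are $x_2,\dots,x_n,0$.

For $m=1$, $\chi^1_w$ is the characteristic polynomial of the real arrangement $\mathcal H_\nu$, and $t\chi^1_w(t)$ is the chromatic polynomial of $G_w$. The number $|\chi^1_w(-1)|$ counts regions, acyclic orientations and D-permutations [LW]. The number $|\chi^1_w(0)|$ counts permutations with a prescribed excedance set [EW].

### Previous results

Put $\kappa_0=0$ and $\kappa_j=1+m(j-1)$ for $j\ge1$. The main formula of [L], in its Dowling form, is
$$t\sum_{n\ge1}\chi^m_{(a^kb)^n}(t)u^n=\sum_{n\ge1}\prod_{j=1}^n\frac{(t-\kappa_{j-1})(t-\kappa_j)^k\,u}{1-\kappa_j(t-\kappa_j)^ku}.\tag{1}$$
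The same paper treats the rectangles $a^kb^n$. The case $k=1$ of (1) is due to Lazar and Wachs (see [LW, L]), and continued fractions for the ordinary staircase are given in [PZ, DS]. Ehrenborg and van Willigenburg [EW] expressed the chromatic polynomial of each Ferrers graph as a finite sum. At $t\le0$ the sum in (1) involves heavy cancellation, so it does not show the size of the polynomials.

To my knowledge, sharp asymptotics were known for only two kinds of shape. One is the ordinary staircase, where the values are the classical Genocchi numbers and their relatives. The other is the rectangle of bounded aspect ratio, treated by Ferraz de Andrade, Lundberg and Nagle [FLN] and by Khera, Lundberg and Melczer [KLM]; see [S] for complete multipartite graphs. Related determinantal asymptotics hold for permanents of smooth or block-constant kernels [T, OS]. No such regularity is assumed below.

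### New results

Define matrices indexed by $j\ge0$, with all unlisted entries zero, by
$$(T_a)_{jj}=t-\kappa_j,\qquad (T_b)_{jj}=\kappa_j,\qquad (T_b)_{j,j+1}=t-\kappa_j.$$
Put $T_w=T_{w_N}\cdots T_{w_1}$.

**Theorem 1 (every period).** Let $v_0v$ be proper, where $v$ has $r$ letters $a$ and $s\ge1$ letters $b$. Let $Q_j$ be the sum of row $j$ of $T_{v_0}$. Then
$$t\sum_{n\ge1}\chi^m_{v_0v^n}(t)u^n=\sum_{n\ge1}\ \sum_{\substack{0=j_0<\dots<j_n\\ j_l-j_{l-1}\le s}}Q_{j_n}\prod_{l=1}^n\frac{(T_v)_{j_{l-1},j_l}\,u}{1-\kappa_{j_l}^s(t-\kappa_{j_l})^r u}.$$

Taking $v_0$ empty and $v=a^kb$ gives (1). Taking $v_0=a^k$ and $v=b$ gives the rectangles. Theorem 1 is elementary; the main results are the next two.

Define operators on polynomials in $z$ by
$$X_a\phi(z)=(z+\alpha)\phi(z),\qquad X_b\phi(z)=(z+\alpha)\big(\phi(z+1)-\phi(z)\big)+\beta\phi(z),$$
and put $Z_w(\alpha,\beta)=(X_{w_N}\cdots X_{w_1}1)(0)$. Write $w^-$ for $w$ without its last letter. Section 2 shows that
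$$\chi^m_w(t)=(-m)^{N-1}Z_{w^-}\Big(\frac{1-t}m,\frac{-t}m\Big),\qquad Z_{wa}=\alpha Z_w.\tag{2}$$

Let $A_j$ be the number of $a$'s among $w_1,\dots,w_j$, and $B_j$ the number of $b$'s among $w_{j+1},\dots,w_N$. Then $d(w)=\max_j\min(A_j,B_j)$ is the side of the Durfee square of the shape.

Put $\gamma_i=\alpha$ if $w_i=a$ and $\gamma_i=\beta$ if $w_i=b$. Let $H(x)=-x\log x-(1-x)\log(1-x)$. For $F\in[0,1]^N$ define
$$h_j=A_j-\sum_{i\le j}F_i,\qquad \ell_j=h_j+\gamma_{j+1},\qquad V_j=\sum_{i\le j}F_i(1-F_i),$$
$$\Phi(F)=\sum_{i=1}^NH(F_i)+\sum_{j=0}^{N-1}\log\ell_j,\qquad K(F)=\prod_{w_i=b}\Big(\frac{h_{i-1}}{h_{i-1}+\beta}\Big)^{F_i},$$
$$D(F)=\sum_{k\ge0}\ \sum_{0=j_0<\dots<j_{k+1}=N}\frac{\prod_{l=0}^k(V_{j_{l+1}}-V_{j_l})}{\prod_{l=1}^k\ell_{j_l}^2}.\tag{3}$$
We set $K=1$ when $\beta=0$. One can compute $D$ as $Y_N$ from the recurrence $Y_j=V_j+\sum_{0<k<j}(V_j-V_k)Y_k/\ell_k^2$.

**Theorem 2 (every shape).** Fix $\alpha>0$ and $\beta\ge0$. For proper $w$, the strictly concave function $\Phi$ has a unique maximizer $F$ subject to $h_N=0$ and $\ell_0,\dots,\ell_{N-1}>0$. As $d(w)\to\infty$, uniformly over all proper words,
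$$Z_w(\alpha,\beta)=(1+o(1))\,\frac{e^{\Phi(F)}K(F)}{\sqrt{2\pi D(F)}}.$$

Deleting the last $b$ of $w$ and the run of $a$'s before it lowers $d$ by at most one. So (2) and Theorem 2 give the asymptotics of $\chi^m_w(t)$ for every $m$ and every real $t\le0$. There is no assumption on a limit shape, on the aspect ratio, or on $N/d$.

Now let $v$ be proper, with $r$ letters $a$ and $s$ letters $b$. Put
$$L=r+s,\qquad \sigma=\frac L\pi\sin\frac{\pi r}L,\qquad \rho=\frac{|E(G_v)|}{rs}.$$
Writing $\deg_v$ for degree in $G_v$, define
$$\Gamma_v(\alpha,\beta)=\prod_{v_i=a}\Gamma\Big(\frac{\deg_vi+\alpha}s\Big)\prod_{v_i=b}\Gamma\Big(\frac{\deg_vi+\beta}r\Big),$$
$$\mathcal N_n(\alpha,\beta)=\sqrt{\frac{2\pi L}{rsn}}\Big(\frac{\sigma^L}{r^ss^r}\Big)^{\rho-\frac12}n^{L(\rho-1)}(\sigma^nn!)^L\,(\sigma n)^\alpha\Big(\frac{\sigma n}s\Big)^{r\alpha/s}\Big(\frac{\sigma n}r\Big)^{s\beta/r}.$$

**Theorem 3 (closed form for periodic shapes).** As $n\to\infty$, locally uniformly on $\mathbb C^2$,
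$$\frac{Z_{v^n}(\alpha,\beta)}{\mathcal N_n(\alpha,\beta)}\longrightarrow\frac1{\Gamma(\alpha)\Gamma_v(\alpha,\beta)}.\tag{4}$$
With $\alpha=\frac{1-t}m-1$ and $\beta=-\frac tm$, locally uniformly in $t\in\mathbb C$,
$$\frac{\chi^m_{v^n}(t)}{(-m)^{Ln-1}\mathcal N_n(\alpha,\beta)}\longrightarrow\frac1{\Gamma(1+\alpha)\Gamma_v(\alpha,\beta)}.\tag{5}$$

**Corollary 4.** Let $\chi_{n,k}=\chi^1_{(a^kb)^n}$ and $\sigma=\frac{k+1}\pi\sin\frac\pi{k+1}$.

(i) Lazar's generalized Genocchi numbers $g_{n,k}=|\chi_{n,k}(0)|$ and median Genocchi numbers $h_{n,k}=|\chi_{n,k}(-1)|$ satisfy
$$g_{n,k}\sim\frac1k\sqrt{\frac{2\pi(k+1)}n}\,\big(\sigma^{n+1/2}n!\big)^{k+1},\qquad h_{n,k}\sim\frac{(\sigma n)^{k+1+1/k}}{k^{1/k}\,\Gamma(1+1/k)}\,g_{n,k}.$$

(ii) The finite limit points of the zeros of $\chi_{n,k}$, as $n\to\infty$, are exactly the positive integers. Counted with multiplicity, the integer $j$ attracts $k+2$ zeros if $k\mid j$, and $k+1$ zeros otherwise.

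*Proof.* For $v=a^kb$ and $m=1$, the limit in (5) is $\Gamma(1-t)^{-k-1}\Gamma(1-t/k)^{-1}$. Put $t=0$ and $t=-1$ for (i), and apply Hurwitz's theorem for (ii). ∎

For $k=1$, part (i) recovers the classical $g_n\sim4(2n)!/\pi^{2n}$. For $k=2$ and $n=5$ it gives about $7.30\times10^4$, and the exact value is $72901$.

**Method and credit.** We write $Z_w$ as a positive sum over Motzkin paths with Laguerre weights, in the spirit of the continued fractions in [PZ, DS], and change measure to independent Bernoulli steps. The continuum version of our variational equation is the one found by Derrida, Lebowitz and Speer [DLS] for the symmetric exclusion process. Derrida and Retaux [DR] computed finite-size corrections in that setting.

## 2. Exact formulas

**Proof of Theorem 1.** For $m=1$ the following count is essentially the coloring count behind [EW].

Let $\Omega\subset\mathbb C$ be a set of size $t$ that contains $0$ and is stable under the $m$th roots of unity. A flat of dimension $e$ contains exactly $t^e$ points with all coordinates in $\Omega$. By Möbius inversion, $\chi^m_w(t)$ counts such points lying on no hyperplane.

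Start with $z_N=0$ and choose $z_{N-1},\dots,z_1$ in turn. Suppose the $b$-coordinates chosen so far meet $j$ orbits, including $\{0\}$. These orbits contain $\kappa_j$ elements in total.

- A letter $a$ has $t-\kappa_j$ allowed values.
- A letter $b$ has $\kappa_j$ values that preserve $j$, and $t-\kappa_j$ values that increase $j$ by one.

The only nonzero entry in row $0$ of $T_b$ is $t$, in column $1$. Hence $t\chi^m_w(t)$ is the sum of row $0$ of $T_w$. This holds for infinitely many $t$, so it is a polynomial identity.

We have $T_{v_0v^n}=T_v^nT_{v_0}$. The matrix $T_v$ is upper triangular with $s$ superdiagonals. Its diagonal entries are $\kappa_j^s(t-\kappa_j)^r$, and this vanishes for $j=0$. Expand row $0$ of $\sum_{n\ge1}u^nT_v^n$ according to the distinct indices visited, and sum the geometric series at each index. ∎

**Proof of (2).** For $j\ge1$ put $z=j-1$, $\alpha=(1-t)/m$ and $\beta=-t/m$. Then $t-\kappa_j=-m(z+\alpha)$ and $\kappa_j=m(z+\alpha-\beta)$. So $T_a$ and $T_b$ act on functions of $z$ as $-mX_a$ and $-mX_b$. This gives the first identity, and the second is immediate. ∎

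The operators involve $z$ and $\alpha$ only through $z+\alpha$. Hence, if $w$ ends in $b$,
$$\alpha Z_{w^-}(\alpha+1,\beta)=Z_w(\alpha,\beta)+(\alpha-\beta)Z_{w^-}(\alpha,\beta).\tag{6}$$

For $\alpha>0$, the polynomials $\phi_h(z)=\prod_{i=0}^{h-1}\frac{z-i}{\alpha+i}$ satisfy $\phi_h(0)=0$ for $h>0$, and
$$X_a\phi_h=(h+\alpha)(\phi_h+\phi_{h+1}),\qquad X_b\phi_h=(h+\beta)\phi_h+h\phi_{h-1}.$$
For $\xi\in\{0,1\}^N$ put $\eta_j=A_j-\sum_{i\le j}\xi_i$. Call $\xi$ a *path* if all $\eta_j\ge0$ and $\eta_N=0$. We obtain the polynomial identity
$$Z_w=\sum_{\text{paths}}\operatorname{wt}(\xi),\qquad \operatorname{wt}(\xi)=\prod_{w_i=a}(\eta_{i-1}+\alpha)\prod_{w_i=b}\big(\eta_{i-1}+\beta(1-\xi_i)\big).\tag{7}$$
For $\alpha>0$ and $\beta\ge0$, this weight equals $K(\xi)\prod_{j=0}^{N-1}(\eta_j+\gamma_{j+1})$, with $0^0=1$.

## 3. The maximizer

In Sections 3 and 4, $d=d(w)$ is large. The positive constants $c,C$, and those implicit in $\asymp$, depend only on $\alpha$ and $\beta$.

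The feasible set contains a point with $h_j=1/2$ for all $0<j<N$. Moving it slightly towards the constant vector $F_i=A_N/N$ gives a feasible point of $(0,1)^N$. The function $\Phi$ is strictly concave and tends to $-\infty$ as any $\ell_j\to0$. Also $H$ has infinite slope at $0$ and $1$. So there is a unique maximizer $F$, and it lies in $(0,1)^N$.

Put $\theta_i=\log\frac{F_i}{1-F_i}$. Varying $h_j$ alone gives
$$\theta_{j+1}-\theta_j=1/\ell_j\qquad(0<j<N).\tag{8}$$
Write $V=V_N$ and $\tau_j=\min(V_j,V-V_j)$.

**Lemma 5.**

(a) For $0<j<N$ we have $\ell_j\asymp h_j\asymp\min(A_j,B_j)\ge1$.

(b) We have $V\asymp d$, and some index $j_0$ satisfies $|\theta_{j_0}|\le1$ and $h_{j_0}\asymp d$.

(c) For $1\le j\le N$ we have $\tau_j\le Ch_je^{-|\theta_j|}$ and $d\le C(1+h_j)e^{|\theta_j|}$.

(d) For each fixed $\varepsilon>0$,
$$\sum_{j=1}^N\frac{e^{-\varepsilon|\theta_j|}}{1+h_j}\le C_\varepsilon,\qquad \sum_{j=1}^N\frac{e^{-\varepsilon|\theta_j|}}{(1+h_j)^{1+\varepsilon}}\le C_\varepsilon d^{-\varepsilon/2}.$$

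*Proof.* Put $\bar\gamma=\max(\alpha,\beta)$. Since $h_N=0$, we also have $h_j=B_j-\sum_{i>j}(1-F_i)$. Thus
$$-\bar\gamma<h_j\le\min(A_j,B_j)\le d,\qquad |h_{j+1}-h_j|\le1.$$
For $i\le j$, equation (8) gives $F_i\le e^{\theta_i}\le e^{\theta_j}e^{-(j-i)/(A_j+\bar\gamma)}$. For $i>j$ it gives $1-F_i\le e^{-\theta_j}e^{-(i-j)/(B_j+\bar\gamma)}$. Summing these, with $C_0=\bar\gamma+2$, we get
$$A_j-h_j\le C_0A_je^{\theta_j},\qquad B_j-h_j\le C_0B_je^{-\theta_j}\qquad(0<j<N).\tag{9}$$

Let $\theta^\circ=\log(2C_0)>1$. Among $1,\dots,N-1$, let $j_-$ be the last index with $\theta_j<-\theta^\circ$, and $j_+$ the first with $\theta_j>\theta^\circ$. If there is no such index, put $j_-=0$ or $j_+=N$ respectively. By (9),
$$h_j\ge A_j/2\quad(j\le j_-),\qquad h_j\ge B_j/2\quad(j\ge j_+).$$

Fix $j\in[j_-,j_+]$, and put $J=j_+-j_-$ and $\hat h=h_j+\bar\gamma+1\ge1$. We have $\ell_i\le\hat h+|i-j|$. Use (8) for $j_-<i<j_+-1$, and bound each of the at most three other terms by $1$. This gives
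$$\log\Big(1+\frac J{2\hat h}\Big)\le\sum_{i=j_-}^{j_+}\frac1{\hat h+|i-j|}\le2\theta^\circ+3.$$
So $J\le C\hat h$. Therefore $A_j\le2h_{j_-}+J\le C\hat h$, and likewise $B_j\le C\hat h$. By monotonicity, $\max(A_j,B_j)\ge d$ for every $j$. Hence
$$h_j\asymp A_j\asymp B_j\asymp d\qquad(j_-\le j\le j_+).$$
This proves (a).

It also shows that $j_-\ne0$ and $j_+\ne N$. So $\theta_j$ crosses $[-\theta^\circ,\theta^\circ]$ in steps of size $\asymp1/d$. Consequently $j_0$ exists and $V\ge cd$.

Let $0<j<N$. If $\theta_j\le1$, then $A_j\le Ch_j$, and (9) gives $V_j\le A_j-h_j\le Ch_je^{\theta_j}$. Similarly $V-V_j\le Ch_je^{-\theta_j}$ if $\theta_j\ge-1$. This proves the first part of (c). Taking $j=j_0$ gives $V\le Cd$, which completes (b).

Between $j$ and $j+1$, the quantity $\log(h_j+\bar\gamma+1)$ changes by at most $1/(h_j+\bar\gamma)\le\theta_{j+1}-\theta_j$. Comparing with $j_0$ gives the second part of (c).

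For $j<N$ we have $1/(1+h_j)\asymp\theta_{j+1}-\theta_j\le C$. So the first sum in (d) is bounded by comparison with $\int e^{-\varepsilon|\theta|}d\theta$. The second follows from the first, applied with $\varepsilon/2$, because (c) gives
$$(1+h_j)^{-\varepsilon}\le(1+h_j)^{-\varepsilon/2}\le C_\varepsilon d^{-\varepsilon/2}e^{\varepsilon|\theta_j|/2}.\qquad∎$$

## 4. Proof of Theorem 2

Take any sequence of proper words with $d\to\infty$.

**Step 1: change of measure.** Under $\mathbb P$, let the $\xi_i$ be independent Bernoulli variables with means $F_i$. Put
$$S_j=\sum_{i\le j}(\xi_i-F_i)=h_j-\eta_j,\qquad y_j=-S_j/\ell_j\quad(0\le j<N).$$
Let $\mathbb P_*$ and $\mathbb E_*$ denote conditioning on $S_N=0$. When $S_N=0$, summation by parts and (8) give
$$\log\mathbb P(\xi)=-\sum H(F_i)+\sum\theta_i(\xi_i-F_i)=-\sum H(F_i)+\sum y_j.\tag{10}$$
Therefore (7) becomes
$$Z_w=e^{\Phi(F)}K(F)\,\mathbb P(S_N=0)\,\mathbb E_*R,\qquad R=\frac{K(\xi)}{K(F)}\prod_j(1+y_j)e^{-y_j},\tag{11}$$
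where $R$ is defined to be $0$ if $\xi$ is not a path.

We use the classical local limit theorem (see [P]). If $X$ is a sum of independent Bernoulli variables with mean $\mu$ and variance $\varsigma^2\to\infty$, then
$$\sup_{k\in\mathbb Z}\Big|\varsigma\,\mathbb P(X=k)-(2\pi)^{-1/2}e^{-(k-\mu)^2/2\varsigma^2}\Big|\to0.$$
In particular, $\mathbb P(S_N=0)\sim(2\pi V)^{-1/2}$.

Suppose $U\ge0$ depends only on a set of the $\xi_i$ with total variance at most $2V/3$. Applying the local limit theorem to the remaining variables gives $\mathbb E_*U\le C\,\mathbb EU$. Hence
$$\mathbb E_*S_j^2\le C\tau_j,\qquad \mathbb E_*S_j^4\le C(\tau_j+\tau_j^2).\tag{12}$$
We can split $[N]$ into two such sets. So for $X=\sum x_i(\xi_i-F_i)$ with real $x_i$,
$$\mathbb E_*X^2\le C\sum x_i^2F_i(1-F_i),\qquad \mathbb E_*e^X\le Ce^{\sum x_i^2}.\tag{13}$$
The second bound uses Cauchy–Schwarz and Hoeffding's lemma.

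**Step 2: $R-e^{-\|y\|^2/2}\to0$ in $\mathbb P_*$-probability.** Sums over $j$ in this step run over $0<j<N$. By (12) and Lemma 5,
$$\mathbb E_*\sum y_j^2\le C,\qquad \mathbb E_*\sum y_j^4\le C\sum\frac{e^{-|\theta_j|}}{h_j^2}\to0,\qquad \mathbb E_*\sum\frac{|S_j|}{h_j^2}\le C\sum\frac{e^{-|\theta_j|/2}}{h_j^{3/2}}\to0.$$
Thus $\max|y_j|$ and $\sum|y_j|^3$ tend to $0$ in probability. With probability tending to one, $\eta_j\ge h_j/2$ for all $j$, so that $\xi$ is a path, and
$$\sum\big(\log(1+y_j)-y_j\big)=-\tfrac12\|y\|^2+o(1).$$

With $\psi(h)=\log(1+\beta/h)$, we have
$$\log\frac{K(F)}{K(\xi)}=\sum_{w_i=b}\xi_i\big(\psi(\eta_{i-1})-\psi(h_{i-1})\big)+\sum_{w_i=b}(\xi_i-F_i)\psi(h_{i-1}).$$
On the event above, the first sum is $O(\sum|S_j|/h_j^2)$. By (13), the second has mean square at most $C\sum_ie^{-|\theta_i|}(1+h_i)^{-2}\to0$. Here we used $h_{i-1}\asymp1+h_i$ for $i\ge2$. So $K(\xi)/K(F)\to1$ in probability, which proves the claim.

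**Step 3: uniform integrability.** We first show that $K(F)\ge cd^{-\beta}$. We have
$$-\log K(F)\le\beta\sum_{w_i=b}F_i/h_{i-1}.$$
The terms with $i\le j_0$ sum to $O(1)$ by Lemma 5(d), and the term $i=N$ equals $1$. For $j_0<i<N$, the inequality $\log(1+x)\le x$ gives, for either letter,
$$\mathbf 1_{w_i=b}\,\frac{F_i}{h_{i-1}}\le\log\frac{h_{i-1}}{h_i}+\frac{1-F_i}{h_{i-1}}.$$
The logarithms telescope to at most $\log d+C$. The other terms sum to $O(1)$ by Lemma 5(d). This proves the lower bound.

A path steps down from each of the heights $1,\dots,\eta_{j_0}$. Hence
$$K(\xi)\le\prod_{h=1}^{\eta_{j_0}}\frac h{h+\beta}\le C(1+\eta_{j_0})^{-\beta}.$$
On paths we also have $0\le(1+y_j)e^{-y_j}\le1$. Therefore $R\le C$ when $S_{j_0}\le h_{j_0}/2$, and $R\le Cd^\beta$ always. Bernstein's inequality gives $\mathbb P_*(S_{j_0}>h_{j_0}/2)\le C\sqrt d\,e^{-cd}$. So $R$ is uniformly integrable, and
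$$\mathbb E_*R=\mathbb E_*e^{-\|y\|^2/2}+o(1).$$

**Step 4: Gaussian comparison.** Let $\mathbf B$ be a standard Brownian bridge. Put $y'_j=-\sqrt V\,\mathbf B(V_j/V)/\ell_j$ for $0<j<N$.

Fix an integer $M$. Choose grid points $0=i_0<\dots<i_M=N$ with $|V_{i_k}-kV/M|\le1$. For each $j$, let $\hat\jmath$ be a grid point minimizing $|V_j-V_{\hat\jmath}|$. For large $d$, Lemma 5(b),(c) gives
$$|V_j-V_{\hat\jmath}|\le\min(\tau_j,V/M)\le\tau_j^{2/3}(V/M)^{1/3}\le CM^{-1/3}h_je^{-|\theta_j|/3}.$$
Put $\hat y_j=-S_{\hat\jmath}/\ell_j$. By (13) and Lemma 5(d), $\mathbb E_*\|y-\hat y\|^2\le CM^{-1/3}$. The same bound holds for the corresponding approximation $\hat y'$ of $y'$.

We can write
$$\|\hat y\|^2=\sum_{k=1}^{M-1}\mu_k\frac{S_{i_k}^2}V,\qquad \mu_k=V\sum_{\hat\jmath=i_k}\ell_j^{-2}.$$
Every $j$ occurring here has $\tau_j\ge V/(3M)$. Since $\sum\tau_j/\ell_j^2\le C$, we get $\mu_k\le CM$.

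Apply the local limit theorem to each of the $M$ blocks. It shows that under $\mathbb P_*$ the vector $(S_{i_k}/\sqrt V)_k$ converges in law to $(\mathbf B(k/M))_k$. As the $\mu_k$ are bounded,
$$\mathbb E_*e^{-\|\hat y\|^2/2}-\mathbb Ee^{-\|\hat y'\|^2/2}\to0.$$
The function $e^{-\|y\|^2/2}$ is $1$-Lipschitz. Letting $M\to\infty$ after $d\to\infty$, we obtain
$$\mathbb E_*R=\mathbb Ee^{-\|y'\|^2/2}+o(1)=\det(I+\mathcal C)^{-1/2}+o(1),$$
where $\mathcal C$ is the covariance matrix of $y'$. Since $\operatorname{tr}\mathcal C\le\sum\tau_j/\ell_j^2\le C$, the main term is bounded below.

The covariance determinant of $\mathbf B$ at times $x_1<\dots<x_k$ is $x_1(x_2-x_1)\cdots(1-x_k)$. Expanding in principal minors therefore gives $V\det(I+\mathcal C)=D(F)$. Substituting in (11) proves Theorem 2. ∎

We record one more consequence. By Lemma 5(c), $\mathbb P_*(\xi_N=0)\le C(1-F_N)\le C/d$. By uniform integrability, paths with $\xi_N=0$ contribute $o(Z_w)$. Their total weight is $\beta Z_{w^-}$, so
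$$Z_{w^-}(\alpha,\beta)=o\big(Z_w(\alpha,\beta)\big)\qquad(\alpha,\beta>0).\tag{14}$$

## 5. Proof of Theorem 3

Let $w=v^n$, and put
$$N=Ln,\quad p=r/L,\quad q=s/L,\quad \lambda=\frac{\sin\pi p}\pi,\quad j_*=\min(j,N-j).$$
Constants may now depend on $v$. We have $d\asymp N$, and $h_j\asymp j_*$ by Lemma 5(a). Until Step 6, fix $\alpha,\beta>0$.

Since $\Gamma(p)\Gamma(q)=1/\lambda$, the equation
$$x=\lambda\int_0^{f(x)}y^{p-1}(1-y)^{q-1}dy$$
defines an increasing bijection $f$ of $[0,1]$. Put $g=\lambda f^p(1-f)^q$ and $\Theta=\log\frac f{1-f}$. Then
$$f'=f(1-f)/g,\qquad g'=p-f,\qquad\Theta'=1/g.\tag{15}$$
As $x\to0$,
$$f(x)\sim(px/\lambda)^{1/p},\quad 1-f(1-x)\sim(qx/\lambda)^{1/q},\quad g(x)=px+o(x^2),\quad g(1-x)=qx+o(x^2).\tag{16}$$
Using the antiderivatives $\Theta$ and $-\log(1-f)$, and putting $\Lambda=\lambda/(p^qq^p)$, we get
$$\int_0^1\Big(\frac1g-\frac1{px}-\frac1{q(1-x)}\Big)dx=\frac{\log\Lambda}{pq},\qquad \int_0^1\Big(\frac fg-\frac1{q(1-x)}\Big)dx=\frac1q\log\frac\lambda q.\tag{17}$$

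**Step 1: an explicit near-maximizer.** Put $\tilde F_i=N\int_{(i-1)/N}^{i/N}f$, and mark the associated quantities with tildes. Then
$$\tilde h_j=Ng(j/N)+\delta_j,\qquad \delta_j=A_j-pj=B_j-q(N-j).$$
The sequence $\delta_j$ has period $L$. Since $\sum_{j=1}^LA_j=\binom{r+1}2+\rho rs$, its mean is $\bar\delta=Lpq(\rho-\frac12)$.

We have $\tilde h_j\asymp j_*$. This is clear for large $j_*$. For bounded $j_*$, (16) gives $\tilde h_j=\min(A_j,B_j)+o(1)$. In particular $\tilde F$ is feasible.

Define $\hat\theta$ by $\hat\theta_{j+1}-\hat\theta_j=1/\tilde\ell_j$, with $\hat\theta_j=\Theta(j/N)$ at $j=\lfloor N/2\rfloor$. By (15),
$$\Theta\big(\tfrac{j+1}N\big)-\Theta\big(\tfrac jN\big)=1/\tilde\ell_j+O(j_*^{-2})\qquad(1\le j\le N-2).$$
For $1<i<N$, the number $\tilde\theta_i$ lies between $\Theta(\frac{i-1}N)$ and $\Theta(\frac iN)$. By (16), $\tilde\theta_1=\Theta(\frac1N)+O(1)$ and $\tilde\theta_N=\Theta(1-\frac1N)+O(1)$. Therefore
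$$\epsilon_i:=\hat\theta_i-\tilde\theta_i=O\big(1/(1+i_*)\big).$$
Also $\tilde F_i(1-\tilde F_i)=O((1+i_*)/N)$, so
$$\sum_i\frac{\tilde F_i(1-\tilde F_i)}{(1+i_*)^2}=o(1).\tag{18}$$

Let $\mathrm{KL}_i$ be the relative entropy of Bernoulli$(F_i)$ with respect to Bernoulli$(\tilde F_i)$. Then
$$H(F_i)-H(\tilde F_i)=-\tilde\theta_i(F_i-\tilde F_i)-\mathrm{KL}_i.$$
Concavity of the logarithm and summation by parts give $\sum\log(\ell_j/\tilde\ell_j)\le\sum\hat\theta_i(F_i-\tilde F_i)$. Thus
$$0\le\Phi(F)-\Phi(\tilde F)\le\sum\epsilon_i(F_i-\tilde F_i)-\sum\mathrm{KL}_i.$$
Let $\tilde\xi_i$ be Bernoulli$(\tilde F_i)$. Since $\epsilon_i$ is bounded, the entropy inequality gives
$$2\epsilon_i(F_i-\tilde F_i)\le\mathrm{KL}_i+\log\mathbb Ee^{2\epsilon_i(\tilde\xi_i-\tilde F_i)}\le\mathrm{KL}_i+C\epsilon_i^2\tilde F_i(1-\tilde F_i).$$
By (18), it follows that $0\le\Phi(F)-\Phi(\tilde F)\le o(1)-\frac12\sum\mathrm{KL}_i$. Pinsker's inequality and Cauchy–Schwarz now yield
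$$\Phi(F)=\Phi(\tilde F)+o(1),\qquad\|F-\tilde F\|_2=o(1),\qquad|h_j-\tilde h_j|\le\|F-\tilde F\|_2\sqrt{j_*}.\tag{19}$$

**Step 2: the value of $\Phi$.** By (15) and (16), the oscillation $o_i$ of $f$ on $[\frac{i-1}N,\frac iN]$ is $O(\tilde F_i(1-\tilde F_i)/(1+i_*))$. Bounding relative entropy by the chi-square divergence and using (18), we get
$$0\le\sum H(\tilde F_i)-N\int_0^1H(f)\le\sum\frac{o_i^2}{\tilde F_i(1-\tilde F_i)}=o(1).$$
Integration by parts gives
$$\int_0^1\big(H(f)+\log g\big)=\log\lambda+\int_0^1g'\Theta=\log\lambda-1.$$
The function $\log\frac{g(x)}{x(1-x)}$ is $C^1$ on $[0,1]$, with endpoint values $\log p$ and $\log q$. The trapezoid rule for this function and Stirling's formula give
$$e^{\sum H(\tilde F_i)}\prod_{j=1}^{N-1}Ng(j/N)\sim\frac{2\pi}{\sqrt{pq}}\Big(\frac{\lambda N}e\Big)^N.\tag{20}$$

Put $e_j=\delta_j+\gamma_{j+1}$, so that $\tilde\ell_j=Ng(j/N)+e_j$. This sequence is periodic with mean $\bar e=\bar\delta+p\alpha+q\beta$. Consider
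$$N\left[\log\Big(1+\frac{e_j}{Ng(j/N)}\Big)-\log\Big(1+\frac{e_j}{pj}\Big)-\log\Big(1+\frac{e_j}{q(N-j)}\Big)\right].$$
The three arguments are bounded away from $0$, so by (16) this expression is bounded uniformly in $0<j<N$. For $j/N$ in a compact subset of $(0,1)$, it equals $e_j$ times the first integrand in (17), up to $o(1)$. Summing over $j$ gives
$$\prod_{j=1}^{N-1}\frac{\tilde\ell_j}{Ng(j/N)}\sim\Lambda^{\bar e/(pq)}\prod_{j=1}^{N-1}\frac{(A_j+\gamma_{j+1})(B_j+\gamma_{j+1})}{pq\,j(N-j)}.\tag{21}$$

Let $\Pi=\prod_{i=1}^N(\deg_wi+\gamma_i)$. The degree of $i$ is $B_{i-1}$ if $w_i=a$, and $A_{i-1}$ if $w_i=b$. Hence
$$\alpha\prod_{j=1}^{N-1}(A_j+\gamma_{j+1})(B_j+\gamma_{j+1})=\Pi\,\frac{\Gamma(pN+\alpha)\,\Gamma(qN+1+\beta)}{\Gamma(\alpha)\Gamma(1+\beta)(qN+\alpha)}.$$
Combine this with $\tilde\ell_0=\alpha$, (19)–(21) and Stirling's formula. The result is
$$e^{\Phi(F)}\sim2\pi\,\Lambda^{N+\bar e/(pq)}\,\frac{(pN)^\alpha(qN)^\beta}{\Gamma(\alpha)\Gamma(1+\beta)}\,\Pi.\tag{22}$$

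**Step 3: the value of $K$.** By (19),
$$\Big|\log\frac{K(F)}{K(\tilde F)}\Big|\le C\sum_{0<j<N}\Big(\frac{|F_{j+1}-\tilde F_{j+1}|}{j_*}+\frac{|h_j-\tilde h_j|}{j_*^2}\Big)=o(1).$$
Recall that $\psi(h)=\log(1+\beta/h)$. The quantity $N[\tilde F_{j+1}\psi(\tilde h_j)-\psi(B_j)]$ is uniformly bounded. Indeed, for $j\le N/2$ we have $\tilde F_{j+1}=O(j/N)$. For $j>N/2$ we have $1-\tilde F_{j+1}=O(j_*/N)$ and $B_j-\tilde h_j=O(j_*^2/N)$.

Away from the endpoints, this quantity equals $\beta$ times the second integrand in (17), up to $o(1)$. The letters $b$ have density $q$, so
$$K(F)\sim\Big(\frac\lambda q\Big)^{-\beta}\prod_{h=1}^{qN}\frac h{h+\beta}\sim\Gamma(1+\beta)(\lambda N)^{-\beta}.\tag{23}$$

**Step 4: the value of $D$.** Put $W(x)=\int_0^xf(1-f)$. By (19), uniformly in $j$,
$$V_j/N=W(j/N)+o(1),\qquad \ell_j/N=g(j/N)+o(1).$$
Lemma 5(c) gives $\mathcal C_{jj}\le\tau_j/\ell_j^2\le C/N$. By Hadamard's inequality, each principal minor of $\mathcal C$ of order $k$ is at most $(C/N)^k$. So the $k$th term of (3), divided by $N$, is at most $C^k/k!$. Dominated convergence gives $D/N\to\sum_{k\ge0}I_k$, where $I_0=W(1)$ and
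$$I_k=\int_{0<x_1<\dots<x_k<1}W(x_1)\big(W(x_2)-W(x_1)\big)\cdots\big(W(1)-W(x_k)\big)\prod_{l=1}^k\frac{dx_l}{g(x_l)^2}.$$

Let $Y=p(g-xg')$. By (15),
$$Y'=W'\cdot\frac{px}g,\qquad\Big(\frac{px}g\Big)'=\frac Y{g^2}.$$
Also $Y(0)=0$, and $px/g\to1$ as $x\to0$. It follows that $0\le Y\le CW$ and
$$Y(x)=W(x)+\int_0^x\big(W(x)-W(y)\big)\frac{Y(y)}{g(y)^2}\,dy.$$
This holds at $x=1$ as well, by monotone convergence. Iterating gives $0\le Y(1)-\sum_{l<k}I_l\le CI_k\to0$. Since $Y(1)=pq$,
$$D(F)\sim pqN.\tag{24}$$

**Step 5: positive parameters.** Theorem 2 and (22)–(24) give
$$Z_w\sim\sqrt{\frac{2\pi}{pqN}}\ \frac{(pN)^\alpha(q/\lambda)^\beta}{\Gamma(\alpha)}\ \Lambda^{N+\bar e/(pq)}\ \Pi.$$
Here $pN=rn$, $q/\lambda=s/\sigma$, $\Lambda^L=\sigma^L/(r^ss^r)$, and
$$N+\frac{\bar e}{pq}=L\Big(n+\rho-\frac12+\frac\alpha s+\frac\beta r\Big).$$
The $n$ copies of the letter $v_i$ have degrees $\deg_vi+ks$ if $v_i=a$, and $\deg_vi+kr$ if $v_i=b$, for $0\le k<n$. Since $\prod_{k=0}^{n-1}(k+z)\sim n!\,n^{z-1}/\Gamma(z)$,
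$$\Pi\sim\frac{(r^ss^r)^n(n!)^L\,n^{L(\rho-1)+r\alpha/s+s\beta/r}}{\Gamma_v(\alpha,\beta)}.$$
Multiplying out proves (4) for $\alpha,\beta>0$.

**Step 6: complex parameters.** Let $(\alpha,\beta)$ range over a bounded subset of $\mathbb C^2$. We claim that
$$\sum_{\text{paths}}|\operatorname{wt}(\xi)|\le C|\mathcal N_n(\alpha,\beta)|.\tag{25}$$

Take $F$, $\Phi$, $\mathbb P$ and $y_j$ for the parameters $(1,1)$, so that $\ell_j=h_j+1$. Put
$$z_j=\begin{cases}(\alpha-1)/\ell_j&\text{if }w_{j+1}=a,\\ \big(\beta(1-\xi_{j+1})-1\big)/\ell_j&\text{if }w_{j+1}=b.\end{cases}$$
By (7) and (10),
$$|\operatorname{wt}(\xi)|=e^{\Phi(F)}\,\mathbb P(\xi)\prod_{j=0}^{N-1}|1+y_j+z_j|\,e^{-y_j}.$$

For $y\ge-1$ and bounded complex $z$ we have
$$|1+y+z|\,e^{-y}\le\exp(\Re z+C|z|^2).$$
To see this, put $x=y+\Re z$. Then $(1+x)^2e^{-2x}$ is at most $1$ if $x\ge-1$, and at most $C|z|^2$ otherwise. Also $(\Im z)^2e^{-2x}\le C|z|^2$. Adding gives $|1+y+z|^2e^{-2x}\le1+C|z|^2$, which implies the bound.

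Since $\sum\ell_j^{-2}\le C$, the left side of (25) is at most
$$Ce^{\Phi(F)}n^{-1/2}\,\mathbb E_*\exp\Big(\sum\Re z_j\Big).$$
By (13), replacing each $\xi_i$ by $F_i$ in the exponent costs only a constant factor.

By (16) and (19), for $0<j<N$,
$$\frac1{\ell_j}=\frac1{pj}+\frac1{q(N-j)}+O\big(j_*^{-3/2}+N^{-1}\big).$$
Using also (19) and the bounds on $\tilde F$ from Step 3, we get, with errors $O(1)$,
$$\sum_{w_{j+1}=a}\frac1{\ell_j}=\Big(1+\frac rs\Big)\log n,\qquad\sum_{w_{j+1}=b}\frac{1-F_{j+1}}{\ell_j}=\frac sr\log n,\qquad\sum_j\frac1{\ell_j}=\Big(2+\frac rs+\frac sr\Big)\log n.$$
So the left side of (25) is at most
$$Ce^{\Phi(F)}n^{-3/2}\,n^{(1+r/s)(\Re\alpha-1)+(s/r)(\Re\beta-1)}.$$
By Theorem 2, (23), (24) and Step 5, we have $e^{\Phi(F)}n^{-3/2}\asymp Z_w(1,1)\asymp\mathcal N_n(1,1)$. This proves (25).

The polynomial $Z_{w^-}$ is the sum over the paths of $w$ with $\xi_N=0$, with the last factor of the weight replaced by $1$. This replacement sets $z_{N-1}=0$, which is a bounded change. So the same argument gives $|Z_{w^-}|\le C|\mathcal N_n|$.

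The entire functions $Z_w/\mathcal N_n$ and $Z_{w^-}/\mathcal N_n$ are thus locally bounded on $\mathbb C^2$. On $(0,\infty)^2$ they converge to $1/(\Gamma(\alpha)\Gamma_v)$ and to $0$, by Step 5 and (14). An entire function is determined by its values on $(0,\infty)^2$. By Montel's theorem, both limits therefore hold locally uniformly on $\mathbb C^2$. This proves (4).

Finally, (6) gives
$$\frac{\alpha Z_{w^-}(\alpha+1,\beta)}{\mathcal N_n(\alpha,\beta)}\longrightarrow\frac1{\Gamma(\alpha)\Gamma_v(\alpha,\beta)}.$$
Divide by $\alpha$. The convergence stays uniform near $\alpha=0$ by the maximum principle. Applying (2) gives (5). ∎
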